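\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SLC}{SL_2(\mathbb{C})}
\newcommand{\PSLC}{PSL_2(\mathbb{C})}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Large volume 3-manifolds with no irreducible $SL_2(\mathbb{C})$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed aspherical 3-manifolds of arbitrarily large simplicial volume all of whose $\SLC$ representations have cyclic image. Each has a single hyperbolic piece, and we prove that no such example is a $\Z/2$-homology sphere.
\end{abstract}

\maketitle

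\section{Introduction}

We begin with some terminology. All 3-manifolds are compact, connected and orientable. The \emph{pieces} of an irreducible 3-manifold are the Seifert fibered and hyperbolic manifolds in its JSJ decomposition, and it is a \emph{graph manifold} if no piece is hyperbolic. A representation into $\SLC$ or $\PSLC$ is \emph{irreducible} if its image fixes no point of $\mathbb{CP}^1$. Given a group $G$, a manifold $Y$ is \emph{$G$-abelian} if every homomorphism $\pi_1(Y)\to G$ has abelian image.

A basic problem about character varieties is to decide which closed 3-manifolds have an irreducible $\SLC$ representation. Hyperbolic manifolds do, because the holonomy lifts \cite[Proposition 3.1.1]{CS}. Zentner proved that so does every integer homology sphere other than $S^3$ \cite{Zentner}. Ghosh, Sivek and Zentner extended this to manifolds whose first homology is annihilated by $2$ or by $3$, the only further exceptions being $\pm L(3,1)$ and connected sums of copies of $\RP$ \cite{GSZ}. On the other hand, Motegi found $\SLC$-abelian Haken manifolds by gluing together two torus knot exteriors \cite{Motegi}. For the weaker property of being $SU_2$-abelian, see \cite{menagerie,Bascape} and Cornwell's hyperbolic example \cite{Cornwell}.

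Motegi's examples are graph manifolds, and so are all the other prime examples that we know of in the literature. This leaves the question of whether a hyperbolic piece forces an irreducible $\SLC$ representation. Kalfagianni, Marasinghe and Wong showed that it does not force a representation of nonzero volume \cite{KMW}. Our main result answers the question in the negative, no matter how large the piece is.

\begin{theorem}\label{main}
For every $V>0$ there is a closed aspherical 3-manifold $Y$ such that
\begin{itemize}
\item[a)] every representation $\pi_1(Y)\to\SLC$ has cyclic image;
\item[b)] $Y$ has exactly one hyperbolic piece, and its volume is greater than $V$.
\end{itemize}
\end{theorem}
\noindent In particular, neither $\SLC$-abelian nor $SU_2$-abelian manifolds have bounded simplicial volume.

The examples contain a Klein bottle, and we can characterize the $\SLC$-abelian manifolds that do. A Klein bottle in $Y$ has a regular neighborhood $N$, the orientable twisted $I$-bundle, with
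\begin{equation}\label{klein}
\pi_1(N)=\langle a,\lambda \mid a\lambda a^{-1}=\lambda^{-1}\rangle .
\end{equation}
The elements $\mu=a^2$ and $\lambda$ form a basis of $\pi_1(\partial N)$. Write $Y=M\cup N$, and let $M(\gamma)$ denote the Dehn filling of $M$ along a slope $\gamma$.

\begin{theorem}\label{classify}
Let $Y=M\cup N$ be closed, and let $K$ be the core of the filling $M(\mu)$. Then $Y$ is $\SLC$-abelian if and only if both of the following hold.
\begin{itemize}
\item[a)] Either $K$ meets some embedded sphere transversely in an odd number of points, or $K$ is null-homologous and $M(\mu)\cong\#^r\RP$ for some $r\geq 0$.
\item[b)] Every $\rho\colon\pi_1(M)\to\SLC$ for which $\rho(\lambda)=\pm I$ and $\rho(\mu)$ is a square in $\SLC$ has abelian image.
\end{itemize}
\end{theorem}

A Klein bottle carries a nonzero class in $H_2(Y;\Z/2)$. The last result shows that the manifolds of Theorem \ref{main} cannot be chosen without mod $2$ homology.

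\begin{theorem}\label{odd}
Let $Y$ be a closed irreducible 3-manifold with exactly one hyperbolic piece. If $H_1(Y;\Z/2)=0$, then $\pi_1(Y)$ has an irreducible $\SLC$ representation.
\end{theorem}
\noindent We do not know whether Theorem \ref{odd} remains true with two or more hyperbolic pieces.

Section \ref{sec:reps} proves Theorem \ref{main}. We take $M$ to be the exterior of a knot in $S^3$, with $\mu$ its meridian and $\lambda$ a lens space surgery slope. Every representation of $\pi_1(N)$ sends $\mu$ or $\lambda$ to a scalar. So, up to sign, a representation of $\pi_1(Y)$ sees $M$ only through one of two fillings with cyclic fundamental group. The device of gluing a Seifert fiber to the meridian of a knot is Motegi's. The point of using $N$ is that its two distinguished slopes are at distance one, which allows the knot to be hyperbolic.

In Section \ref{sec:klein} we deduce Theorem \ref{classify} from a nonvanishing theorem of Kronheimer and Mrowka \cite{KM} and the results of \cite{Zentner,GSZ}. In Section \ref{sec:odd} we prove Theorem \ref{odd}. There we show that in a $\Z/2$-homology sphere, the two fillings imposed by a Seifert piece are too far apart for both to be exceptional.

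\section{$\SLC$ representations}\label{sec:reps}

This section contains the proof of Theorem \ref{main}. Let $Y=M\cup N$, where $M$ is any 3-manifold with torus boundary. By \eqref{klein} and van Kampen's theorem, a representation $\pi_1(Y)\to\SLC$ is the same as a representation $\rho\colon\pi_1(M)\to\SLC$ together with a matrix $A\in\SLC$ satisfying
\begin{equation}\label{pair}
A^2=\rho(\mu),\qquad A\rho(\lambda)A^{-1}=\rho(\lambda)^{-1}.
\end{equation}
We call $\rho$ \emph{central} if its image lies in $\{\pm I\}$. The first lemma is a standard fact about the Klein bottle group, whose representations are also studied in \cite{GSZ}.

\begin{lemma}\label{dichotomy}
Suppose $(\rho,A)$ satisfies \eqref{pair} and $\rho(\mu)\neq -I$. Then $A$ is a polynomial in $\rho(\mu)$, and $\rho(\lambda)=\pm I$.
\end{lemma}
\begin{proof}
The Cayley--Hamilton theorem gives $(\operatorname{tr}A)A=\rho(\mu)+I\neq0$. So $\operatorname{tr}A\neq0$ and $A=(\rho(\mu)+I)/\operatorname{tr}A$. Hence $A$ commutes with $\rho(\lambda)$, and \eqref{pair} gives $\rho(\lambda)^2=I$. In $\SLC$ this means $\rho(\lambda)=\pm I$.
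\end{proof}

\begin{lemma}\label{criterion}
The manifold $Y$ is $\SLC$-abelian if and only if every representation $\rho\colon\pi_1(M)\to\SLC$ satisfies the following two conditions.
\begin{itemize}
\item[(i)] If $\rho(\mu)=-I$, then $\rho$ is central.
\item[(ii)] If $\rho(\lambda)=\pm I$ and $\rho(\mu)$ is a square in $\SLC$, then $\rho$ has abelian image.
\end{itemize}
\end{lemma}
\begin{proof}
Assume (i) and (ii), and let $(\rho,A)$ satisfy \eqref{pair}. If $\rho(\mu)=-I$, then by (i) the image of $\pi_1(Y)$ is generated by $A$ and scalars, so it is abelian. Otherwise Lemma \ref{dichotomy} and (ii) show that $\rho$ has abelian image and that $A$ commutes with this image.

Conversely, assume $Y$ is $\SLC$-abelian. A representation as in (ii) extends to $\pi_1(Y)$, with $A$ any square root of $\rho(\mu)$. So (ii) holds.

Now suppose $\rho(\mu)=-I$ and $\rho$ is not central. The first equation of \eqref{pair} then says that $\operatorname{tr}A=0$. If $\rho(\lambda)\neq\pm I$, conjugate $\rho$ so that $\rho(\lambda)$ is either diagonal or upper triangular with trace $\pm2$. In these two cases take
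\[
A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\quad\text{and}\quad
A=\begin{pmatrix}i&0\\0&-i\end{pmatrix}
\]
respectively. Then \eqref{pair} holds and $A$ does not commute with $\rho(\lambda)$. If $\rho(\lambda)=\pm I$, then every $A\in\SLC$ of trace zero satisfies \eqref{pair}. These matrices and $I$ span the algebra of $2\times2$ matrices, so one of them fails to commute with the image of $\rho$. Either way $Y$ has a nonabelian representation, a contradiction.
\end{proof}

For a knot $K\subset S^3$ and an integer $p$, let $Y(K,p)=M\cup N$, where $M$ is the exterior of $K$, the curve $\mu$ is glued to the meridian, and $\lambda$ is glued to the longitude of slope $p$. In homology we have $\mu=2a$, $\lambda=p\mu$ and $2\lambda=0$. Therefore
\begin{equation}\label{homology}
H_1(Y(K,p))\cong\Z/4p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Baker proved that there are hyperbolic knots in $S^3$ of arbitrarily large volume having an integral surgery that is a lens space \cite{Baker}. Choose one, $K$, of volume greater than $V$. Let $p$ be its lens space slope and put $Y=Y(K,p)$.

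Both $M$ and $N$ are irreducible with incompressible boundary. So $Y$ is Haken, hence aspherical, and its pieces are $M$ and $N$. This proves (b).

For (a) we apply Lemma \ref{criterion}. The meridian normally generates $\pi_1(M)$, which gives (i). If $\rho(\lambda)=\pm I$, then the projection of $\rho$ to $\PSLC$ factors through the cyclic group $\pi_1(M(\lambda))$. So the image of $\rho$ is generated by one matrix and scalars, which gives (ii). Thus every representation of $\pi_1(Y)$ has abelian image, and the image is cyclic by \eqref{homology}.
\end{proof}

\begin{remark}
The $(-2,3,7)$ pretzel knot has lens space surgeries of slopes $18$ and $19$ \cite{FS}. It gives examples with first homology $\Z/72$ and $\Z/76$.
\end{remark}

\section{Manifolds containing a Klein bottle}\label{sec:klein}

In this section we prove Theorem \ref{classify} by translating condition (i) of Lemma \ref{criterion} into topology. Put $Z=M(\mu)$ and let $K\subset Z$ be the core of the filling. We call an embedded sphere in $Z$ \emph{odd} if it meets $K$ transversely in an odd number of points.

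By Poincar\'e duality, $K$ is zero in $H_1(Z;\Z/2)$ if and only if $\mu$ is nonzero in $H_1(M;\Z/2)$. This happens exactly when there is a central representation $\varepsilon$ of $\pi_1(M)$ with $\varepsilon(\mu)=-I$.

We need the following consequence of \cite[Theorem 7.21]{KM}. If $Z'$ is a closed irreducible 3-manifold and $w\in H^2(Z';\Z/2)$ is nonzero on some closed orientable surface, then there is a representation $\pi_1(Z')\to SO_3$ with second Stiefel--Whitney class $w$.

\begin{lemma}\label{sphere}
There is a representation $\rho\colon\pi_1(M)\to\SLC$ with $\rho(\mu)=-I$ if and only if $Z$ contains no odd sphere.
\end{lemma}
\begin{proof}
An odd sphere expresses $1\in\pi_1(M)$ as a product of an odd number of conjugates of $\mu^{\pm1}$. This rules out $\rho(\mu)=-I$.

Suppose there is no odd sphere, and let $w\in H^2(Z;\Z/2)$ be dual to $K$. If $w=0$, we can take $\rho=\varepsilon$. So assume $w\neq0$. Write $Z$ as a connected sum of prime manifolds $Z_j$, and accordingly write $w=\sum w_j$. We claim that each $w_j$ is the second Stiefel--Whitney class of an $SO_3$ representation of $\pi_1(Z_j)$.

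If $w_j$ vanishes on $H_2(Z_j;\Z)$, the universal coefficient theorem shows that it is the reduction of a torsion class in $H^2(Z_j;\Z)$. Such a class is the Euler class of a flat $SO_2$ bundle. If $w_j$ does not vanish on $H_2(Z_j;\Z)$, then $Z_j\not\cong S^1\times S^2$, because there is no odd sphere. So $Z_j$ is irreducible and the theorem of Kronheimer and Mrowka applies. This proves the claim.

The free product of these representations is an $SO_3$ representation of $\pi_1(Z)$ with second Stiefel--Whitney class $w$. Since $w$ vanishes on $M$, its restriction to $\pi_1(M)$ lifts to some $\rho\colon\pi_1(M)\to SU_2$, and $\rho(\mu)=\pm I$. If $\rho(\mu)=I$, the lift descends to $\pi_1(Z)$, contradicting $w\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Condition (b) is condition (ii) of Lemma \ref{criterion}, so it is enough to show that (a) is equivalent to (i). If there is an odd sphere, then (a) holds, and (i) holds vacuously by Lemma \ref{sphere}. Assume from now on that there is none.

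Suppose (i) holds. The representation given by Lemma \ref{sphere} is then a central representation $\varepsilon$, so $K$ is zero in $H_1(Z;\Z/2)$. If $\sigma$ is any $\SLC$ representation of $\pi_1(Z)$, then $\varepsilon\sigma$ is a representation of $\pi_1(M)$ sending $\mu$ to $-I$. Hence $\sigma$ is central. In particular $H_1(Z)$ is annihilated by $2$ and $Z$ has no irreducible representation. By \cite[Theorem 9.4]{Zentner} and \cite[Theorem 1.2]{GSZ}, it follows that $Z\cong\#^r\RP$ with $r\geq0$. Finally, $K$ is null-homologous because $H_1(Z)=H_1(Z;\Z/2)$.

Conversely, suppose $K$ is null-homologous in $Z\cong\#^r\RP$, so that $\varepsilon$ exists. If $\rho(\mu)=-I$, then $\varepsilon\rho$ factors through $\pi_1(Z)$. This group is generated by elements of order two, so $\varepsilon\rho$ is central. Hence $\rho$ is central.
\end{proof}

\begin{remark}
The first alternative in Theorem \ref{classify} (a) also occurs with $M$ hyperbolic. Baker, Buck and Lecuona exhibit a hyperbolic knot of winding number $5$ in $S^1\times S^2$ with a longitudinal surgery to $L(25,7)$ \cite[Section 1.5]{BBL}. Gluing $\mu$ to its meridian and $\lambda$ to the surgery slope gives an $\SLC$-abelian manifold.
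\end{remark}

When the homology is cyclic, the manifolds $Y(K,p)$ account for all the examples.

\begin{corollary}
Let $Y$ be a closed 3-manifold that contains a Klein bottle and has cyclic first homology. Then $Y$ is $\SLC$-abelian if and only if $Y\cong Y(K,p)$ for a knot $K\subset S^3$ whose $p$-surgery is $\PSLC$-abelian.
\end{corollary}
\begin{proof}
The presentation of $\pi_1(Y)$ gives $H^1(Y;\Z/2)\cong H^1(Z;\Z/2)\oplus\Z/2$. So $H^1(Z;\Z/2)=0$, and condition (a) of Theorem \ref{classify} says that $Z=S^3$.

In that case every $\PSLC$ representation of $\pi_1(M)$ has two lifts to $\SLC$. At least one of them sends $\mu$ to a square, since every element of $\SLC$ with trace different from $-2$ is a square. As $H_1(M)$ is cyclic, a representation has abelian image if and only if its lifts do. So condition (b) says that $M(\lambda)$ is $\PSLC$-abelian.
\end{proof}

\section{No examples of odd order}\label{sec:odd}

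In this section we prove Theorem \ref{odd}. From here on, representations take values in $\PSLC$. Those of a $\Z/2$-homology sphere or a $\Z/2$-homology solid torus lift to $\SLC$, so it suffices to find an irreducible one. We count $S^3$ as a lens space, and write $\Delta(\alpha,\beta)$ for the geometric intersection number of two slopes.

We use the following known results about slopes $\alpha,\beta$ on one cusp of a finite volume hyperbolic manifold $X$.
\begin{itemize}
\item[(D1)] If $X$ has at least two cusps and neither $X(\alpha)$ nor $X(\beta)$ is hyperbolic, then $\Delta(\alpha,\beta)\leq5$ \cite{Go98,GW}.
\item[(D2)] If $X(\alpha)$ and $X(\beta)$ are lens spaces, then $\Delta(\alpha,\beta)\leq1$ \cite{CGLS}.
\item[(D3)] Suppose $X(\beta)$ is toroidal. If $X(\alpha)=S^3$, then $\Delta(\alpha,\beta)\leq2$ \cite{GL}. If $X(\alpha)$ is any other lens space, then $\Delta(\alpha,\beta)\leq5$ \cite{Go99}.
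\item[(D4)] If $X(\alpha)$ and $X(\beta)$ are toroidal, then $\Delta(\alpha,\beta)\leq8$. If moreover $\Delta(\alpha,\beta)\geq6$, then $X$ is obtained by filling one cusp of the Whitehead link exterior along a slope $r$ with $|r|\in\{1,2,\frac52,5\}$ \cite{Go98}.
\end{itemize}

We also need two elementary observations. First, every triangle group
\[
T(p,q,r)=\langle x,y\mid x^p=y^q=(xy)^r=1\rangle,\qquad p,q,r\geq2,
\]
has an irreducible representation. In the spherical and hyperbolic cases the geometric one will do, and each Euclidean triangle group maps onto $A_4$ or $(\Z/2)^2$ inside $SO_3$.

Second, a representation of a $\Z/2$-homology solid torus sends the boundary subgroup into a conjugate of the diagonal subgroup or of the unipotent upper triangular subgroup, because it lifts to $\SLC$. These subgroups are divisible. So a homomorphism into one of them from a subgroup of an abelian group extends to the whole group.

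\begin{lemma}\label{closed}
A $\Z/2$-homology sphere with no irreducible representation is irreducible, and it is either a lens space or toroidal.
\end{lemma}
\begin{proof}
Every closed 3-manifold other than $S^3$ has a nontrivial representation. This is clear if its first homology is nonzero, and follows from \cite{Zentner} otherwise. A nontrivial representation fixes at most two points of $\mathbb{CP}^1$, so two of them in general position give an irreducible representation of a connected sum. Hence the manifold is prime, and so irreducible.

If it is atoroidal, then by geometrization it is hyperbolic or Seifert fibered over $S^2$ with at most three singular fibers. The holonomy rules out the first case, and triangle groups rule out three singular fibers. What remains is a lens space.
\end{proof}

\begin{lemma}\label{knot}
Let $X$ be the exterior of a hyperbolic knot in $S^3$, with meridian $m$ and Seifert longitude $\ell$. If $u$ is odd and $|v|\geq3$, then $\Gamma=\pi_1(X)/\ncl{m^u\ell^v}$ has an irreducible representation.
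\end{lemma}
\begin{proof}
Let $e=\gcd(u,v)$, which is odd. If $e=1$, then $\Gamma$ is the fundamental group of the $\Z/2$-homology sphere $X(u/v)$. By (D2) and (D3) this is neither a lens space nor toroidal, so Lemma \ref{closed} applies.

If $e\geq3$, then $\Gamma$ is the fundamental group of the orbifold $\mathcal O$ with underlying space $X(u/v)$ whose singular set is the core of the filling, with order $e$. A closed orientable surface meets the core in an even number of points. So an orientable $2$-suborbifold of nonnegative Euler characteristic is a sphere with zero or two cone points, or a torus with none. None of these is bad, and all are inessential because $X$ is hyperbolic. By the orbifold theorem \cite{BLP}, $\mathcal O$ is hyperbolic, Euclidean, spherical or Seifert fibered.

It is not Seifert fibered, since a singular circle of order at least $3$ would be a fiber and $X$ would be Seifert fibered too. If $\mathcal O$ is hyperbolic, we use the holonomy. If it is Euclidean, its point group is a noncyclic finite subgroup of $SO_3$, because $\Gamma$ has finite abelianization. If it is spherical, consider the two projections of $\Gamma\subset SO_4$ to $SO_3$. Were both cyclic, $\Gamma$ would lie in a maximal torus and $\mathcal O$ would be Seifert fibered. So in the last two cases $\Gamma$ maps onto a noncyclic finite subgroup of $SO_3$, and such a subgroup fixes no point of $\mathbb{CP}^1$.
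\end{proof}

Now let $Y$ be an irreducible $\Z/2$-homology sphere with at least two pieces. Its JSJ graph is a tree, and we call a piece with one boundary torus a \emph{leaf}. Since $Y$ contains no Klein bottle and no nonseparating torus, every Seifert piece has a planar base and at most one singular fiber of order $2$.

Let $Q$ be a Seifert leaf, and write $Y=M\cup Q$. Both $M$ and $Q$ are $\Z/2$-homology solid tori. Let $p_1,\dots,p_k$, where $k\geq2$, be the orders of the singular fibers of $Q$. Let $h$ be the slope of the regular fiber. Let $\lambda$ be the rational longitude of $Q$ and $d$ its order in $H_1(Q)$, so that $d\lambda$ generates the kernel of $H_1(\partial Q)\to H_1(Q)$.

Killing $h$ turns $\pi_1(Q)$ into $\Z/p_1*\dots*\Z/p_k$. A boundary curve $\delta$ meeting $h$ once becomes the product $x_1\cdots x_k$ of the generators. The fiber has infinite order in $H_1(Q)$, so $h\neq\lambda$. Evaluating $d\lambda$ in the abelianization of the free product shows that
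\begin{equation}\label{distance}
d\,\Delta(h,\lambda)\ \geq\ \operatorname{lcm}(p_1,\dots,p_k)\ \geq\ 3 .
\end{equation}

\begin{lemma}\label{leaf}
Suppose $Y=M\cup Q$ has no irreducible representation. Then:
\begin{itemize}
\item[a)] $M(h)$ has no irreducible representation, and the core of this filling is null-homologous. In particular $H_1(M(h))\cong H_1(M,\partial M)$, which has odd order.
\item[b)] $\pi_1(M)/\ncl{\lambda^d}$ has no irreducible representation.
\item[c)] At least one of $H_1(M,\partial M)$ and $H_1(Q,\partial Q)$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $\zeta_j=e^{\pi i/p_j}$. Send $h,x_3,\dots,x_k$ to the identity and set
\[
x_1\mapsto\begin{pmatrix}\zeta_1&1\\0&\zeta_1^{-1}\end{pmatrix},\qquad
x_2\mapsto\begin{pmatrix}\zeta_2&0\\t&\zeta_2^{-1}\end{pmatrix}.
\]
The product of these matrices is never a scalar, and its trace takes every value as $t$ varies. So $\delta$ can be sent to any nontrivial element of $\PSLC$, and the trivial representation sends it to the identity. Hence every representation of $\pi_1(M(h))$ extends over $Q$, and none of them is irreducible.

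Suppose the core, which is represented by $\delta$, is nonzero in $H_1(M(h))$. Let $r$ be its order, or let $r=2$ if the order is infinite. An irreducible representation of $T(p_1,p_2,r)$ gives one of $\pi_1(Q)$ that kills $h$. After conjugation it sends $\delta$ to a diagonal element $g$ with $g^r=1$. The assignment $\delta\mapsto g$ extends to a diagonal representation of $H_1(M(h))$. The two representations agree on $\partial Q$ and give an irreducible representation of $\pi_1(Y)$, a contradiction. So $H_1(M(h))\cong H_1(M,\partial M)$, and this group is a quotient of $H_1(Y)$.

(b) By the second observation above, a representation of $\pi_1(M)$ that kills $\lambda^d$ extends over $Q$ by a representation factoring through $H_1(Q)$.

(c) Otherwise $\pi_1(Y)$ maps onto a free product of two nontrivial cyclic groups, and hence onto a triangle group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
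Suppose the theorem is false, and let $Y$ be a counterexample with the fewest pieces. Then $Y$ has no irreducible $\PSLC$ representation. It is not hyperbolic, so it has at least two leaves, and at least one of them is Seifert fibered.

\subsubsection*{Case 1: some Seifert leaf $Q$ has $H_1(Q,\partial Q)=0$}
Then $H_1(Q)\cong\Z$, so $d=1$ and $H_1(M(\lambda))\cong H_1(Y)$. Also $\delta$ generates $\bigoplus\Z/p_j$, so the $p_j$ are pairwise coprime and \eqref{distance} gives $\Delta(h,\lambda)\geq6$. By Lemma \ref{leaf}, both $M(h)$ and $M(\lambda)$ are $\Z/2$-homology spheres with no irreducible representation.

Let $S$ be the piece of $M$ containing $\partial M$. Suppose $S$ is a cable space with singular fiber of order $w\geq2$, and both slopes are at distance one from its regular fiber. Then both fillings of $S$ are solid tori, and their meridians are at distance $w^2\Delta(h,\lambda)$ \cite[Section 7]{Go83}. In this situation we remove $S$ from $M$ and replace the two slopes by these meridians.

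Repeating this as long as possible, we reach a union of pieces $M'$ containing the hyperbolic piece, and slopes $\alpha,\beta$ with
\[
M'(\alpha)=M(h),\qquad M'(\beta)=M(\lambda),\qquad \Delta(\alpha,\beta)\geq6 .
\]
If $M'\neq M$, then $\Delta(\alpha,\beta)\geq24$. Let $S$ now be the piece containing $\partial M'$.

Suppose $S$ is Seifert fibered. If it is not a cable space, let $\gamma\in\{\alpha,\beta\}$ be different from its fiber. If it is a cable space, let $\gamma\in\{\alpha,\beta\}$ be at distance at least two from its fiber. Such a slope exists, since the two distances are not both one, and if one of them is zero then the other is at least six. In either case $S(\gamma)$ is Seifert fibered with incompressible boundary. So $M'(\gamma)$ is a counterexample with fewer pieces, a contradiction.

Suppose $S$ is hyperbolic with at least two cusps. By (D1), one of $S(\alpha)$ and $S(\beta)$ is hyperbolic. Again we get a counterexample with fewer pieces.

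So $M'$ is itself hyperbolic. By Lemma \ref{closed}, (D2) and (D3), both fillings are toroidal. By (D4), $M'=M$, and $M$ is a filling of the Whitehead link exterior along a slope $r$ with $|r|\in\{1,2,\frac52,5\}$. The rational longitude of $M$ is the Seifert longitude of the unfilled component. Since the core of $M(h)$ is null-homologous, $h$ meets this longitude once. So $h$ has slope $1/n$ for some $n\in\Z$, and $M(h)$ is the $r$-surgery on a twist knot, possibly a trefoil or the unknot. But a toroidal surgery on such a knot has slope $0$ or $\pm4$ \cite{BW,Moser}. This is a contradiction.

\subsubsection*{Case 2: every Seifert leaf $Q$ has $H_1(Q,\partial Q)\neq0$}
Fix a Seifert leaf $Q$. By Lemma \ref{leaf} (a) and (c), $M(h)$ is an integer homology sphere with no irreducible representation. By \cite{Zentner} it is $S^3$. So $M$ is the exterior of a knot $K\subset S^3$ with meridian $h$. Let $\ell_K$ be its Seifert longitude.

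Any other leaf $Q'$ of $Y$ lies in $S^3$, so $H_1(Q',\partial Q')=0$ and $Q'$ is not Seifert fibered. Hence the JSJ tree is a path from $Q$ to the hyperbolic piece $X$, which is the exterior of a knot $J\subset S^3$. The pieces in between are Seifert pieces of a knot exterior with two boundary tori, so they are cable spaces \cite{JS}. Thus $K$ is $J$ or an iterated cable of $J$, with winding number $w\geq1$.

Write $d\lambda=u_0h+v_0\ell_K$. By \eqref{distance} we have $|v_0|\geq3$. By the Mayer--Vietoris sequence, $H_1(M)/\langle d\lambda\rangle\cong\Z/u_0$ embeds in $H_1(Y)$, so $u_0$ is odd.

We pass from $K$ to $J$ by the usual abelian extension over the pattern, as in \cite{pillowcase}. Write $M=X\cup P$, where $P$ is a collar if $K=J$, and let $m,\ell$ be the meridian and Seifert longitude of $J$. The group $H_1(P)$ is free on $h$ and $\ell$, and in it we have $m=wh$ and $\ell_K=w\ell$. So the kernel of $H_1(\partial X)\to H_1(P)/\langle d\lambda\rangle$ is generated by $um+v\ell$, where
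\[
u=\frac{u_0}{\gcd(u_0,w)},\qquad v=\frac{v_0w^2}{\gcd(u_0,w)} .
\]
Here $u$ is odd and $|v|\geq3$. By Lemma \ref{knot}, some irreducible representation of $\pi_1(X)$ kills $m^u\ell^v$. By the second observation above, it extends over $P$ by a representation factoring through $H_1(P)/\langle d\lambda\rangle$. The result is an irreducible representation of $\pi_1(M)/\ncl{\lambda^d}$, contradicting Lemma \ref{leaf} (b).
\end{proof}

\end{document}
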